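\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ba}{{\boldsymbol{a}}}
\newcommand{\bp}{{\boldsymbol{p}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\br}{{\boldsymbol{r}}}
\newcommand{\bl}{{\boldsymbol{\ell}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{|\mspace{-3mu}|\mspace{-3mu}|}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Kinetic equations with supercritical drifts]{A Short Proof of Well-Posedness for Kinetic Fokker--Planck Equations with Supercritical Drifts}
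\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ren proved that the kinetic Fokker--Planck equation with a divergence-free drift in mixed Lebesgue spaces is globally well posed in a supercritical range of exponents. We give a short, self-contained proof of their theorem. Boundedness comes from a Moser iteration in the whole space, which needs only the energy identity and Young's inequality for the Kolmogorov kernel. Uniqueness comes from duality and holds among all bounded distributional solutions. The local estimate on which the original proof rests is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_tu=\Delta_vu+v\cdot\nabla_xu+b\cdot\nabla_vu+f,\qquad u|_{t\le0}=0,
\end{equation}
where $z=(x,v)\in\R^{2d}$ and $b(t,z)$ is a rough vector field with $\dv_vb=0$. For $\bp=(p_x,p_v)$, let $L^\bp:=L^{p_v}(\R^d_v;L^{p_x}(\R^d_x))$, and write $\|\cdot\|_{q,\bp}$ for the norm of $L^q_tL^\bp_z$. With $\ba=(3,1)$, put
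\[
\ba\cdot\frac d\bp:=\frac{3d}{p_x}+\frac d{p_v},\qquad \ind(q,\bp):=\frac2q+\ba\cdot\frac d\bp .
\]
The dilation $(t,x,v)\mapsto(\lambda^2t,\lambda^3x,\lambda v)$ preserves the form of \eqref{eq} and multiplies the norm $\|b\|_{q,\bp}$ of the drift by $\lambda^{1-\ind(q,\bp)}$. A drift with $\ind(q,\bp)>1$ is therefore called \emph{supercritical}: it does not become small at small scales.

\subsection{Background and motivation}

The iteration of Moser \cite{Mos64} was adapted to Kolmogorov operators by Pascucci and Polidoro \cite{PP04}. Their idea, which we also use, is to replace the missing Sobolev inequality by a representation through the fundamental solution of the model operator. A De Giorgi approach was developed in \cite{GIMV19}, and Zhang \cite{Zha25} extended it to subcritical drifts in mixed Lebesgue spaces. For recent work on scaling-critical lower order terms, see \cite{Aus26,JKY26}.

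For nondegenerate equations, a condition on the divergence of $b$ is known to give local boundedness beyond the critical threshold \cite{NU12,AD23}. In the kinetic case, Anceschi, Polidoro and Ragusa \cite{APR19} ran a local Moser iteration for $b\in L^q_{t,x,v}$ with $q>\frac34(4d+2)$, under a sign condition on the divergence. Source terms were included in \cite{AR22}.

Chen and Ren \cite{CR26} treated mixed norms and proved global well-posedness. They first establish a local estimate for rough sub-solutions. This step involves anisotropic Besov spaces, an auxiliary Cauchy problem and a comparison argument. It also relies on four results from \cite{Zha25}: an abstract De Giorgi theorem, an energy and truncation lemma, a Schauder-type estimate and an interpolation inequality. The global theorem then follows by covering and Gronwall's inequality. We show that all of this can be avoided by proving the global estimate first, and only for smooth solutions.

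\subsection{Main result}

Fix $q_0\in(1,\infty)$, $\bp_0\in(1,\infty)^2$, $q_1\in(2,\infty)$ and $\bp_1\in(2,\infty)^2$. Put $S_i:=\ba\cdot\frac d{\bp_i}$ and $T_i:=\frac2{q_i}$. The hypothesis of \cite{CR26} is the following.

\smallskip
\noindent\textbf{(H)} We have $b\in L^{q_1}_{\rm loc}([0,\infty);L^{\bp_1})$, $f\in L^{q_0}_{\rm loc}([0,\infty);L^{\bp_0})$ and $\dv_vb=0$ in the sense of distributions. Moreover, for some $\beta\in(0,1)$,
\begin{equation}\label{param}
\max\Big\{\frac{S_1}{2-T_1},\frac{S_0}{2-T_0}\Big\}<\beta<2-S_1-T_1.
\end{equation}

We extend $b$ and $f$ by zero to $t<0$, and set
\[
\sL_b:=\partial_t-\Delta_v-v\cdot\nabla_x-b\cdot\nabla_v,\qquad
\sL_b^*:=-\partial_t-\Delta_v+v\cdot\nabla_x+b\cdot\nabla_v .
\]

\begin{definition}\label{def}
Let $Q\subset\R^{1+2d}$ be open. A function $u\in L^\infty_{\rm loc}(Q)$ is a distributional solution of $\sL_bu=f$ in $Q$ if
\begin{equation}\label{weak}
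\iint u\,\sL_b^*\psi=\iint f\psi\qquad\text{for all }\psi\in C_c^\infty(Q).
\end{equation}
It is a weak solution if also $\nabla_vu\in L^2_{\rm loc}(Q)$. Weak sub-solutions are defined by requiring only ``$\le$'' in \eqref{weak}, for $\psi\ge0$. A solution is global if $Q=\R^{1+2d}$.
\end{definition}

Global weak solutions in this sense are those of \cite[Definition 3.1]{CR26}. Indeed, when $\nabla_vu\in L^2_{\rm loc}$, the identity $\iint(b\cdot\nabla_vu)\psi=-\iint u\,b\cdot\nabla_v\psi$ holds for the mollifications of $b$, and hence for $b\in L^2_{\rm loc}$ itself.

Let $\cI_t$ be the indicator function of the time interval $(-\infty,t]$, and let $Q_r:=\{|t|<r^2,|x|<r^3,|v|<r\}$. The Galilean translates and the uniformly local energy of a function $g$ are
\begin{gather*}
g^{t_0,z_0}(s,x,v):=g(t_0+s,x+x_0-sv_0,v+v_0),\\
\nor g\nor_T:=\sup_{t_0\in[0,T],\,z_0\in\R^{2d}}\Big(\|\one_{Q_1}g^{t_0,z_0}\|_{L^\infty_tL^2_z}+\|\one_{Q_1}\nabla_vg^{t_0,z_0}\|_{L^2}\Big).
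\end{gather*}
The next statement contains \cite[Theorem 1.3]{CR26} and its precise form \cite[Theorem 4.1]{CR26}.

\begin{theorem}\label{main}
Assume \textbf{\upshape(H)}. Then \eqref{eq} has a global weak solution $u$ such that, for all $T>0$ and $t\in[0,T]$,
\begin{equation}\label{mainest}
\|u\cI_t\|_{L^\infty}+\nor u\cI_t\nor_T\le C_T\|f\cI_t\|_{q_0,\bp_0}.
\end{equation}
The constant $C_T$ depends only on $T$, $d$, the exponents, and an upper bound for $\|b\cI_T\|_{q_1,\bp_1}$. Every global distributional solution of \eqref{eq} that is bounded on finite time intervals coincides with $u$.
\end{theorem}

\begin{remark}
This is slightly more than is stated in \cite{CR26}, since uniqueness requires no energy condition. In addition, the restriction on $S_1/(2-T_1)$ in \eqref{param} is used only for uniqueness. Existence and \eqref{mainest} hold on each finite time interval as soon as $S_0/(2-T_0)<\min\{1,2-S_1-T_1\}$.
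\end{remark}

\begin{remark}
The proof rests on two observations. First, in the whole space the gain of integrability holds for exponents on \emph{both} sides of the energy exponent. An exponent below it starts Moser's iteration and an exponent above it drives the iteration, so no cutoff is needed. Second, the resulting bound may be applied with $|b|$ as the source. This controls the drift at infinity in the duality argument.

The individual tools are classical. Treating $b\cdot\nabla_vu$ as a source in Duhamel's formula follows \cite{APR19,Zha25,CR26}. Interpolating the result with $L^\infty_tL^2_z$ follows \cite{Zha25,CR26}, with Lebesgue norms in place of Besov norms. The duality argument is of Holmgren type, and the use of entropy to bound a gradient in $L^1$ goes back to Nash \cite{Nas58}. For nondegenerate equations on the torus, uniqueness of bounded distributional solutions with a divergence-free $L^2$ drift is known; see \cite{BCC24}.
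\end{remark}

\subsection{Organization of the paper}

Section~\ref{s2} recalls two standard facts about equations with smooth coefficients. Section~\ref{s3} proves the $L^\infty$ bound, and Section~\ref{s4} completes the proof of Theorem~\ref{main}. Section~\ref{s5} is a complement and is not needed for the theorem. It deduces the local estimate of \cite{CR26} from the global one.

\section{Preliminaries}\label{s2}

Fix $T>0$. Unless stated otherwise, space--time norms and integrals are taken over $(0,T)\times\R^{2d}$. Operations on vector exponents are componentwise, and a prime denotes the conjugate exponent. The inequalities of H\"older and Young hold in mixed norms, by applying the usual ones in each variable \cite{BP61}.

A function on $[0,T]\times\R^{2d}$ is called \emph{regular} if it is of class $C^2$ and, together with its derivatives up to order two, decays faster than any power of $|z|$, uniformly in $t$.

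\subsection{The Kolmogorov potential}

Let $B$ be a standard Brownian motion in $\R^d$. The vector $\sqrt2\,(\int_0^tB_s\dif s,B_t)$ has a centered Gaussian density
\[
\Gamma_t(x,v)=t^{-2d}\,\Gamma_1(t^{-3/2}x,t^{-1/2}v).
\]
Define
\[
P_tg(x,v):=(\Gamma_t*g)(x+tv,v),\qquad Gg(t):=\int_0^tP_{t-s}g(s)\dif s .
\]
The operator $G$ preserves positivity. By It\^o's formula, every regular $w$ with $w(0)=0$ satisfies Duhamel's formula $w=G(\sL_0w)$.

\begin{lemma}\label{pot}
Let $1\le s\le\nu\le\infty$ and $1\le\bk\le\br\le\infty$. If $\ind(s,\bk)-\ind(\nu,\br)<2$, then
\[
\|Gg\|_{\nu,\br}\le C\|g\|_{s,\bk},
\]
where $C$ depends only on $d$, the exponents and $T$, and is nondecreasing in $T$.
\end{lemma}

\begin{proof}
The shear $(x,v)\mapsto(x+tv,v)$ preserves the $L^\br$ norm, because the inner integration is in $x$. Let $1-\frac1\bl=\frac1\bk-\frac1\br$ and $\kappa:=\ba\cdot(\frac d\bk-\frac d\br)$. By Young's inequality and scaling,
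\[
\|P_tg\|_{L^\br}\le\|\Gamma_t\|_{L^\bl}\|g\|_{L^\bk}=Ct^{-\kappa/2}\|g\|_{L^\bk}.
\]
The hypothesis says that $\frac\kappa2<\frac1\ell:=1+\frac1\nu-\frac1s$, that is, $t^{-\kappa/2}\in L^\ell(0,T)$. Young's inequality in time gives the claim.
\end{proof}

\subsection{Smooth drifts}

A \emph{smooth drift} is a field $b\in C_b^\infty(\R^{1+2d};\R^d)$ with $\dv_vb=0$.

\begin{lemma}\label{smooth}
Let $b$ be a smooth drift and $f\in C_c^\infty((0,\infty)\times\R^{2d})$. Then \eqref{eq} has a solution $u\in C^\infty(\R^{1+2d})$ which is regular on every $[0,T]$. It satisfies $|u(t,z)|\le\int_0^t\|f(s)\|_{L^\infty}\dif s$, and $u\ge0$ if $f\ge0$.
\end{lemma}

\begin{proof}
Let $Z=(X,V)$ solve $\mathrm dX_s=V_s\dif s$, $\mathrm dV_s=b(t-s,Z_s)\dif s+\sqrt2\dif B_s$ with $Z_0=z$, and put
\[
u(t,z):=\int_0^\infty\E f(t-s,Z_s)\dif s .
\]
The diffusion $(t-s,Z_s)$ has generator $-\sL_b$, and its coefficients have bounded derivatives of all orders. So $u$ is smooth and $\sL_bu=f$, by Kolmogorov's backward equation \cite[Chapter 5]{Fri75}. Since the noise is additive, the derivatives of $Z_s$ in $(t,z)$ are bounded by deterministic constants for $s\le T$. Moreover, $|Z_s|\ge c|z|-C(1+\sup_{r\le T}|B_r|)$. As $f$ has compact support, $u$ and its derivatives decay rapidly. The other assertions can be read off from the formula.
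\end{proof}

Let $b$ be a smooth drift and let $u$ be regular with $u(0)=0$. If $\Phi$ is $C^2$ on the range of $u$ and $\Phi(0)=0$, then $\Phi(u)$ is regular and
\begin{equation}\label{chain}
\sL_b\Phi(u)=\Phi'(u)\sL_bu-\Phi''(u)|\nabla_vu|^2 .
\end{equation}
The transport and drift terms are divergences, so integration gives the energy identity
\begin{equation}\label{energy}
\int\Phi(u(t))\dif z+\int_0^t\!\!\int\Phi''(u)|\nabla_vu|^2=\int_0^t\!\!\int\Phi'(u)\sL_bu .
\end{equation}

\section{Boundedness of smooth solutions}\label{s3}

Call a pair $(q,\bp)\in(1,\infty)\times(1,\infty)^2$ \emph{admissible} if
\[
\sigma(q,\bp):=\frac{q'}2\,\ba\cdot\frac d\bp<\gamma:=\min\{1,2-S_1-T_1\}.
\]
Since $\sigma(q_i,\bp_i)=S_i/(2-T_i)$, condition \eqref{param} says that $(q_0,\bp_0)$ and $(q_1,\bp_1)$ are admissible. Every admissible pair has $\ind(q,\bp)<2$, since this is equivalent to $\sigma(q,\bp)<1$.

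In this section $(q,\bp)$ is admissible and $b$ is a smooth drift with $\|b\|_{q_1,\bp_1}\le K$. Constants depend only on $d$, the exponents, $T$ and $K$, and are nondecreasing in $T$ and $K$.

\begin{theorem}\label{sup}
The solution in Lemma~\ref{smooth} satisfies $\|u\|_{L^\infty}\le C\|f\|_{q,\bp}$.
\end{theorem}

If $d=1$, then $b$ does not depend on $v$ and has finite norm, so $b=0$. In that case $u=Gf$, and Lemma~\ref{pot} with $\nu=\infty$, $\br=\infty$ proves the theorem. For the rest of the section we assume $d\ge2$. By linearity we also assume $\|f\|_{q,\bp}\le1$.

\subsection{A gain of integrability}

We use the one-parameter family of norms
\[
\|g\|_{[\lambda]}:=\|g\|_{\lambda q',\lambda\bp'},\qquad\lambda\ge1 .
\]

\begin{lemma}\label{gain}
There are $\delta\in(0,1)$ and $C\ge1$ with the following property. If $w\ge0$ is regular, $w(0)=0$ and $\sL_bw\le|f|h$ for some $h\ge0$, then
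\[
\|w\|_{[\lambda]}\le C\|h\|_{[2]}\qquad\text{for }\lambda\in\{2-\delta,\,2,\,2+\delta\}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the exponents.} For $\lambda$ near $2$, define $\theta$, $\br$ and $\sigma$ by
\[
\frac1{\lambda q'}=\frac\theta2,\qquad \frac1{\lambda\bp'}=\frac{1-\theta}2+\frac\theta\br,\qquad \sigma=\ba\cdot\Big(\frac d2-\frac d\br\Big).
\]
At $\lambda=2$ we have $\theta=\frac1{q'}$, $\frac12-\frac1\br=\frac{q'}{2\bp}$ and $\sigma=\sigma(q,\bp)$. Both components of $\frac{q'}{2\bp}$ are at most $\sigma/d<\frac12$. Hence
\[
0<\theta<1,\qquad 2<\br<\infty,\qquad\sigma<\gamma
\]
at $\lambda=2$. By continuity, the same holds at $\lambda=2\pm\delta$ for some small $\delta$. For these three values of $\lambda$, H\"older's inequality gives
\begin{equation}\label{interp}
\|w\|_{[\lambda]}\le\|w\|_{\infty,2}^{1-\theta}\,\|w\|_{2,\br}^\theta .
\end{equation}

\textbf{Step 2: Duhamel's formula.} Put $E:=\|w\|_{\infty,2}+\|\nabla_vw\|_{L^2}$, which is finite. Since $G$ preserves positivity,
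\[
0\le w\le G(b\cdot\nabla_vw)+G(|f|h).
\]
By H\"older's inequality, $\|b\cdot\nabla_vw\|_{s_1,\bk_1}\le KE$ and $\|fh\|_{s_0,\bk_0}\le\|h\|_{[2]}$, where
\[
\frac1{s_1}=\frac12+\frac1{q_1},\quad\frac1{\bk_1}=\frac12+\frac1{\bp_1},\qquad
\frac1{s_0}=\frac12+\frac1{2q},\quad\frac1{\bk_0}=\frac12+\frac1{2\bp}.
\]
All these exponents lie in $(1,2)$, and
\begin{align*}
\ind(s_1,\bk_1)-\ind(2,\br)&=S_1+T_1+\sigma<2,\\
\ind(s_0,\bk_0)-\ind(2,\br)&=\tfrac12\ind(q,\bp)+\sigma<2 .
\end{align*}
So Lemma~\ref{pot} gives $\|w\|_{2,\br}\le C(E+\|h\|_{[2]})$. By \eqref{interp},
\begin{equation}\label{sob}
\|w\|_{[\lambda]}\le C\big(E+\|h\|_{[2]}\big).
\end{equation}

\textbf{Step 3: the energy.} Apply \eqref{energy} with $\Phi(r)=r^2$, then H\"older's inequality, and then \eqref{sob} with $\lambda=2$:
\[
E^2\le C\iint|f|hw\le C\|h\|_{[2]}\|w\|_{[2]}\le C\|h\|_{[2]}\big(E+\|h\|_{[2]}\big).
\]
Thus $E\le C\|h\|_{[2]}$, and \eqref{sob} proves the lemma.
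\end{proof}

\subsection{Moser's iteration in the whole space}

\begin{proof}[Proof of Theorem~\ref{sup}]
For $m\ge2$, the function $w=|u|^m$ is regular, and $\sL_bw\le m|f||u|^{m-1}$ by \eqref{chain}. Lemma~\ref{gain} therefore gives
\begin{equation}\label{moser}
\|u\|_{[\lambda m]}^m\le Cm\,\|u\|_{[2m-2]}^{m-1},\qquad\lambda=2\pm\delta .
\end{equation}
All these norms are finite, since $u$ is regular.

First take $\lambda=2-\delta$ and $m=m_0:=2/\delta$. Then $\lambda m_0=2m_0-2$, so the same norm appears on both sides of \eqref{moser}. Hence $\|u\|_{[2m_0-2]}\le Cm_0$.

Next take $\lambda=2+\delta$. Define $m_j$ by $2m_{j+1}-2=(2+\delta)m_j$, and put $a_j:=\max\{1,\|u\|_{[2m_j-2]}\}$. Then \eqref{moser} yields
\[
a_{j+1}\le(Cm_j)^{1/m_j}a_j .
\]
The $m_j$ grow geometrically, so $\prod_j(Cm_j)^{1/m_j}$ converges and $\sup_ja_j\le C$.

Finally, suppose $|u|\ge c$ on a nonempty open box $D$. Then $\|u\|_{[\lambda]}\ge c\,\|\one_D\|_{[1]}^{1/\lambda}$, which tends to $c$ as $\lambda\to\infty$. Since $u$ is continuous, $\|u\|_{L^\infty}\le\sup_ja_j\le C$.
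\end{proof}

\section{Global well-posedness of weak solutions}\label{s4}

Assume \textbf{(H)}, fix $T>0$, and put $K:=\|b\cI_T\|_{q_1,\bp_1}$. Let $b_n$ be standard space--time mollifications of $b\cI_T$. They are smooth drifts with norm at most $K$ in $L^{q_1}(\R;L^{\bp_1})$, and $b_n\to b\cI_T$ in $L^2_{\rm loc}$. We begin with the adjoint equation.

\begin{lemma}\label{dual}
Let $0\le\varphi\in C_c^\infty((0,T)\times\R^{2d})$. There are smooth functions $\rho_n\ge0$ with $\sL_{b_n}^*\rho_n=\varphi$, which vanish at all times later than the support of $\varphi$. For every admissible $(q,\bp)$ and every $g\in L^q_tL^\bp_z$,
\begin{equation}\label{krylov}
\iint\rho_ng\le C\|\varphi\|_{L^1}\|g\|_{q,\bp},
\end{equation}
where $C$ is the constant of Theorem~\ref{sup}. Moreover, for every $D\subset\R^{2d}$ with $0<|D|<\infty$,
\begin{equation}\label{grad}
\iint\big(\rho_n+|\nabla_v\rho_n|^2\big)\le C_\varphi,\qquad\iint\one_D|\nabla_v\rho_n|\le C_\varphi\sqrt{\log(2+|D|)},
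\end{equation}
where $C_\varphi$ depends only on $\varphi$ and $T$.
\end{lemma}

\begin{proof}
The substitution $(t,x,v)\mapsto(T-t,-x,v)$ turns the adjoint equation into \eqref{eq}, with the smooth drift $-b_n(T-t,-x,v)$. So Lemma~\ref{smooth} provides $\rho_n$, with $0\le\rho_n\le T\|\varphi\|_{L^\infty}$ on $[0,T]$, and \eqref{energy} applies in reversed time.

For $g\in C_c^\infty((0,T)\times\R^{2d})$, let $U$ solve \eqref{eq} with drift $b_n$ and source $g$. Integration by parts gives $\iint\rho_ng=\iint U\varphi$. Hence \eqref{krylov} follows from Theorem~\ref{sup}, and it extends to general $g$ by density.

The choices $\Phi(r)=r$ and $\Phi(r)=r^2$ in \eqref{energy} give the first bound in \eqref{grad}. The choice $\Phi(r)=\int_0^r\log(1+|D|s)\dif s$ gives
\[
\iint\frac{|\nabla_v\rho_n|^2}{\rho_n+|D|^{-1}}\le\iint\varphi\log(1+|D|\rho_n)\le C_\varphi\log(2+|D|).
\]
Since $\iint\one_D(\rho_n+|D|^{-1})\le C_\varphi+T$, the second bound follows by Cauchy--Schwarz.
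\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove uniqueness and existence on $(-\infty,T)\times\R^{2d}$. By uniqueness, the solutions for different $T$ then agree and define a global one.

\textbf{Step 1: uniqueness.} Let $u$ be a bounded distributional solution with $f=0$ which vanishes for $t\le0$. Take $\varphi$ and $\rho_n$ as in Lemma~\ref{dual}. Choose $\chi\in C_c^\infty(\R^{2d};[0,1])$ equal to $1$ near the origin, and put $\chi_R(x,v):=\chi(x/R^3,v/R)$ for $R\ge1$. Its support $D_R$ has measure $CR^{4d}$, and
\[
|\nabla_v\chi_R|\le C/R,\qquad|\sL_b^*\chi_R|\le C(1+|b|)/R .
\]
We may take $\psi=\chi_R\rho_n$ in \eqref{weak}, after a cutoff at negative times, where $u=0$. We have
\[
\sL_b^*(\chi_R\rho_n)=\chi_R\varphi+\chi_R(b-b_n)\cdot\nabla_v\rho_n+\rho_n\sL_b^*\chi_R-2\nabla_v\chi_R\cdot\nabla_v\rho_n .
\]
The pair $(q_1,\bp_1)$ is admissible, so \eqref{krylov} gives $\iint|b|\rho_n\le CK\|\varphi\|_{L^1}$. Together with \eqref{grad}, this yields
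\[
\Big|\iint u\chi_R\varphi\Big|\le C\|u\|_{L^\infty}\Big(\|\chi_R(b-b_n)\|_{L^2}+\frac{1+\sqrt{\log(2+|D_R|)}}R\Big),
\]
with $C$ independent of $n$ and $R$. Let $n\to\infty$ and then $R\to\infty$. We obtain $\iint u\varphi=0$ for every $\varphi\ge0$, so $u=0$.

\textbf{Step 2: uniform estimates.} Choose $f_n\in C_c^\infty((0,T)\times\R^{2d})$ converging to $f$ in $L^{q_0}((0,T);L^{\bp_0})$. Let $u_n$ be the solution given by Lemma~\ref{smooth} for $b_n$ and $f_n$. Fix $t\in(0,T]$ and put $F_n:=\|f_n\cI_t\|_{q_0,\bp_0}$. Theorem~\ref{sup}, applied on $(0,t)$, gives
\[
\|u_n\cI_t\|_{L^\infty}\le CF_n .
\]
This also controls the $L^\infty_tL^2_z$ part of $\nor u_n\cI_t\nor_T$.

For the gradient part, let $\tilde u,\tilde b,\tilde f$ be the Galilean translates of $u_n,b_n,f_n$ by $(t_0,z_0)$. They satisfy $\sL_{\tilde b}\tilde u=\tilde f$. The mixed norms are unchanged, because at each time the change of variables is a translation. Take $\eta\in C_c^\infty(Q_2;[0,1])$ with $\eta=1$ on $Q_1$. Multiply $\sL_{\tilde b}(\tilde u^2)=2\tilde u\tilde f-2|\nabla_v\tilde u|^2$ by $\eta$ and integrate over $\{s<t-t_0\}$. The boundary term has a favourable sign, so
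\[
2\iint_{s<t-t_0}\eta|\nabla_v\tilde u|^2\le\iint_{s<t-t_0}\big(\tilde u^2|\sL_{\tilde b}^*\eta|+2\eta|\tilde u\tilde f|\big)\le C(1+K)F_n^2 .
\]
Here we used H\"older's inequality on $Q_2$. Thus $u_n$ and $f_n$ satisfy \eqref{mainest}, with a constant independent of $n$.

\textbf{Step 3: existence.} Along a subsequence, $u_n\to u$ weakly-$*$ in $L^\infty((-\infty,T)\times\R^{2d})$, and $\nabla_vu_n\to\nabla_vu$ weakly in $L^2$ on bounded subsets. For a test function $\psi$ supported in $\{t<T\}$, we have $\sL_{b_n}^*\psi\to\sL_b^*\psi$ in $L^1$. So we may pass to the limit in $\iint u_n\sL_{b_n}^*\psi=\iint f_n\psi$. Therefore $u$ is a weak solution that vanishes for $t\le0$, and \eqref{mainest} follows by lower semicontinuity.
\end{proof}

\section{Local boundedness of weak sub-solutions}\label{s5}

We finish by recovering \cite[Theorem 3.5]{CR26}, with no further iteration. In this section the time interval is $(-4,4)$.

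\begin{theorem}\label{local}
Assume \eqref{param}. Let $b\in L^{q_1}((-4,4);L^{\bp_1})$ with $\dv_vb=0$, and let $\one_{Q_2}f\in L^{q_0}_tL^{\bp_0}_z$. Let $u\in L^\infty(Q_2)$ be a weak sub-solution in $Q_2$. Then, for $|t|\le1$,
\[
\|\one_{Q_1}u^+\cI_t\|_{L^\infty}+\|\one_{Q_1}\nabla_vu^+\cI_t\|_{L^2}\le C(A+F),
\]
where $A:=\|\one_{Q_2}u^+\cI_t\|_{L^2}$, $F:=\|\one_{Q_2}f\cI_t\|_{q_0,\bp_0}$, and $C$ depends only on $d$, the exponents and $\|b\|_{q_1,\bp_1}$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the chain rule.} Let $J_\eps$ be a mollifier of width $\eps$ in $(t,x)$ and of width $\eps^2$ in $v$, and put $u_\eps:=J_\eps*u$. The commutator of $v\cdot\nabla_x$ with this convolution is convolution with $v\cdot\nabla_xJ_\eps$, a kernel of $L^1$ norm $O(\eps)$. So, on compact subsets of $Q_2$,
\[
\sL_0u_\eps\le J_\eps*(b\cdot\nabla_vu+f)+C\eps\|u\|_{L^\infty}.
\]
Multiply by $2u_\eps^+$ and let $\eps\to0$. The convolution on the right converges in $L^1_{\rm loc}$. Also, $u_\eps^+\to u^+$ boundedly almost everywhere along a subsequence, and $\nabla_vu_\eps^+\to\nabla_vu^+$ in $L^2_{\rm loc}$. Hence $U:=(u^+)^2$ satisfies, in distributions,
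\[
\sL_bU+2|\nabla_vu^+|^2\le2|f|u^+ .
\]

\textbf{Step 2: localization.} Fix an integer $k$ so large that the pair defined by $\frac1q=\frac1{q_1}+\frac1k$ and $\frac1\bp=\frac1{\bp_1}+\frac1k$ is admissible. With $\eta$ as in Section~\ref{s4}, put $W:=\eta^{2k}U$ and $M:=\|W\cI_t\|_{L^\infty}<\infty$. We have
\[
|2\nabla_v\eta^{2k}\cdot\nabla_vU|\le\eta^{2k}|\nabla_vu^+|^2+C\eta^{2k-2}U,\qquad\eta^{2k-2}U=W^{1-1/k}U^{1/k}.
\]
So, at times before $t$,
\begin{equation}\label{W}
\sL_bW+\eta^{2k}|\nabla_vu^+|^2\le g_1+g_0,
\end{equation}
where $g_1:=CM^{1-1/k}(1+|b|)U^{1/k}\one_{Q_2}\cI_t$ and $g_0:=2M^{1/2}|f|\one_{Q_2}\cI_t$. By H\"older's inequality,
\[
\|g_1\|_{q,\bp}+\|g_0\|_{q_0,\bp_0}\le C\Lambda,\qquad\Lambda:=M^{1-1/k}A^{2/k}+M^{1/2}F .
\]

\textbf{Step 3: duality.} Let $0\le\varphi\in C_c^\infty((-4,t)\times\R^{2d})$, and take $\rho_n$ from Lemma~\ref{dual} on the interval $(-4,4)$. Since $W$ has compact support, we may test \eqref{W} with $\rho_n$. By \eqref{krylov} and \eqref{grad},
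\[
\iint W\varphi\le C\Lambda\|\varphi\|_{L^1}+C_\varphi M\|\one_{Q_2}(b-b_n)\|_{L^2}.
\]
Letting $n\to\infty$ gives $M\le C\Lambda$. By Young's inequality, $M+\Lambda\le C(A^2+F^2)$.

Finally, test \eqref{W} with smooth nonincreasing functions of time which increase to $\one_{(-\infty,t)}$. This gives $\iint\eta^{2k}|\nabla_vu^+|^2\cI_t\le\iint(g_1+g_0)\le C\Lambda$. Since $\eta=1$ on $Q_1$, the proof is complete.
\end{proof}

\end{document}
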